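# Paying with Fit: Rankings and Personalized Recommendations under Noisy Priorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** What are public rankings and personalized recommendations worth when seats are scarce and each school evaluates applicants in its own way? We answer this in a two-sided random utility model with $n$ schools, Gaussian noise, arbitrary compatibility between types, and no money. As soon as applicants outnumber seats, even by one, every stable matching approaches a competitive equilibrium of a Shapley–Shubik assignment game. Idiosyncratic fit serves as the currency, and each applicant is paid her competitive wage in it. This changes the conclusions that Besbes, Kanoria and Kumar reached for a common priority order. The value of personalization is of order at most $(\ln n)^{1/4}$ rather than $(\ln n)^{1/2}$, and we compute the constant and its division among applicants. Rankings, which are neutral on their own, strictly lower welfare in a vertical market once recommendations are personalized. With uniform abilities and qualities, the loss is two thirds of the utility that applicants draw from quality. We extend the analysis to other tails, to excess supply and to balanced markets.

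## 1 Introduction

An admissions authority that wants applicants to choose better can publish a ranking of schools, or it can tell each applicant which schools suit her. Besbes, Kanoria and Kumar (2025), henceforth BKK, compare these tools in a market with $n$ items where utility combines a common quality and an idiosyncratic fit. When every seat is filled, a ranking only changes who gets what. Personalization raises average utility by an amount of order $\sqrt{\ln n}$ for Gaussian fit.

Their agents choose in one common order, so a typical agent has a constant fraction of the items open to her. BKK extend the result to two priority groups and note that richer priorities are hard to analyze because many cutoffs interact. Richer priorities are common, however. Programs value different kinds of applicants, and interviews and essays add noise that differs across programs. What an applicant gains from knowing her fit then depends on how many schools would take her, which is an equilibrium outcome. This leads to our question:

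> *When priorities are heterogeneous and noisy, what do stable matchings look like, and what are rankings and personalized recommendations worth?*

The answer is that the market behaves as if it had money. Our model has three ingredients.

**Noisy priorities.** An item's score for an agent is an arbitrary continuous function of their types plus independent noise. This covers exam scores, neighborhood bonuses for any number of neighborhoods, and applicant–program compatibility.

**A benchmark with money.** We compare stable matchings with the competitive equilibria of a deterministic market in which items hire agents at wages and output is the systematic part of the score.

**Information regimes and welfare.** Agents may see quality, fit, both or neither. We measure the value of a tool by the change in average realized utility.

### 1.1 Main Contributions

- **Stable matchings are competitive equilibria (Theorem 1).** With any excess demand, every stable matching sorts types so as to maximize the items' total systematic score. An agent whose competitive wage is $w$ obtains the fit of someone choosing freely among about $e^{\lambda_n w}$ items, where $\lambda_n$ is of order $\sqrt{\ln n}$. The interacting cutoffs are the dual variables of a linear program.

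- **The value of personalization (Corollary 1).** It is asymptotic to an explicit constant times $(\ln n)^{1/4}$. At this order, agents with zero wage gain nothing.

- **Rankings lower welfare (Theorem 2).** When items differ in quality and agents in ability, revealing quality to agents who know their fit costs them a constant amount of utility. They compete for the better items and pay in fit.

- **Model Extensions.**
  - *Other tails (Section 4.1).* The same equilibrium arises for exponential and Pareto fit and for a broad class of light-tailed priority noise.
  - *Excess supply (Section 4.2).* The fit that agents give up equals the prices in BKK's posted-price equilibrium.
  - *Balanced markets (Section 4.3).* Every stable matching maximizes a weighted sum of the two sides' systematic values, with weights set by how it divides the idiosyncratic surplus.

### 1.2 Related Literature

**Random matching markets.** For uniform preferences, Pittel (1989, 1992) described the two sides' ranks and the trade-off between them. Ashlagi, Kanoria and Leshno (2017) showed that one extra agent hands the advantage to the short side. Ashlagi et al. (2021) and Ashlagi, Braverman and Zhao (2023) allow logit preferences with bounded odds ratios, and Wang (2026) studies correlated preferences under which the short-side advantage disappears. In our model odds ratios diverge and compatibility is arbitrary. One extra agent is still decisive, but the long side retains its marginal product.

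**Common and idiosyncratic values.** Lee (2017), Lee and Yariv (2018), Che and Tercieux (2019) and Agarwal and Cole (2023) study such markets, mainly with bounded noise. Che and Tercieux showed that deferred acceptance can waste idiosyncratic value. Peng and Garg (2024) showed that many colleges with light-tailed noise admit nearly the right students, which is the analogue of our sorting result for one-dimensional ability. Chiang et al. (2026) study congestion caused by recommendations in school choice.

**Matching with and without transfers.** The closest results are those of Dagsvik (2000), Menzel (2015) and Pęski (2017). When systematic utilities are on the scale of extreme-value noise, match frequencies depend on the sum of the two sides' utilities, as they would with transfers. We hold the noise fixed, so that it has no effect on sorting in the limit. The exchange rate between the two sides then becomes endogenous, and the limit is the assignment game of Shapley and Shubik (1971). Echenique, Root and Sandomirskiy (2024) connect stability to optimal transport by a different route, through aligned preferences.

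**Techniques.** Lemma A.1(a) is the empty-rectangle argument of Lee (2017) on a logarithmic scale. Lemma A.3 builds on the leave-one-out argument of Cai and Thomas (2022) and the menu description of Gonczarowski, Heffetz and Thomas (2023). The last step of Theorem 2 is the envelope argument of Myerson (1981).

### 1.3 Organization of the paper

Section 2 sets up the model and Section 3 states the main results. Section 4 gives the extensions and Section 5 concludes. The appendix contains the proofs.

## 2 Base Model

There is a set $\mathcal X$ of $m$ agents and a set $\mathcal Y$ of $n$ items. Item $y$ has $c_y\ge1$ seats, and $N=\sum_y c_y$. We let $n\to\infty$ with
$$m>N,\qquad m/N\to\kappa\in[1,\infty),\qquad c_y\le C_0N/n,\qquad N\le n^{C_0},$$
for a constant $C_0$. The case $m=N+1$ is allowed.

**Types.** Agent $x$ has type $s_x\in S$ and item $y$ has type $t_y\in T$, where $S$ and $T$ are compact metric spaces. The measure with mass $1/N$ at each $s_x$ converges weakly to a measure $\sigma$ with support $S$. The measure with mass $c_y/N$ at each $t_y$ converges weakly to $\tau$.

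**Agent Utility and Item Priorities.** Agent $x$'s utility for item $y$, and $y$'s score for $x$, are
$$u_{xy}=\alpha_{xy}+\rho\,\varphi_{xy},\qquad v_{xy}=\gamma(s_x,t_y)+\beta\,\psi_{xy}.$$
The $\varphi_{xy}$ and $\psi_{xy}$ are independent standard normal variables, $\rho,\beta>0$ are fixed, and $\gamma$ is continuous. The matrix $\alpha$ is arbitrary, subject to $|\alpha_{xy}|\le\bar\alpha_y$ with $\sum_yc_y\bar\alpha_y\le C_0N$.

The *BKK specification* is $\alpha_{xy}=(1-\rho)q_y$ with $\rho<1$. The condition on $\alpha$ then holds with high probability for i.i.d. qualities with a finite mean, including Gaussian ones. Types and qualities may be random if they are independent of the noise, in which case we condition on them.

**Stable Matchings.** All partners are acceptable, so every stable matching $\mu$ fills all seats. Let $U_x$ be agent $x$'s utility, with $U_x=-\infty$ if she is unmatched. Let the *cutoff* $P_y$ be the lowest score among the agents matched to $y$. Stability means that no pair has both $u_{xy}>U_x$ and $v_{xy}>P_y$. We write $\pi^\mu$ for the measure with mass $1/N$ at the type pair of each match.

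**Information Regimes.** In the BKK specification, agents rank items in one of four ways:

1. **No Information** ($\emptyset$): by a fixed common order.
2. **Only Quality Information** ($q$): by $q_y$, with a common tie-break.
3. **Only Fit Information** ($\varphi$): by $\varphi_{xy}$.
4. **Full Information** ($u$): by $u_{xy}$.

The third regime is not in BKK. It lets us ask what a ranking adds to personalization.

Agent welfare ${\sf AW}_{\sf r}$ is the realized utility per seat in a stable matching of regime ${\sf r}$, and $\Delta_{{\sf r}\to{\sf r}'}={\sf AW}_{{\sf r}'}-{\sf AW}_{\sf r}$. In the first two regimes the stable matching is unique and independent of $\varphi$. Hence $\Delta_{\emptyset\to q}\to0$ in probability, as in BKK.

**The Competitive Benchmark.** An *assignment* is a measure $\pi$ on $S\times T$ with $T$-marginal $\tau$ and $S$-marginal $\pi_S\le\sigma$.

**Definition 1.** A *competitive equilibrium* is an assignment $\pi$ together with continuous wages $w:S\to[0,\infty)$ and profits $r:T\to\mathbb R$ such that

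1. $w(s)+r(t)\ge\gamma(s,t)$ everywhere, with equality $\pi$-almost everywhere;
2. $w=0$ almost everywhere for $\sigma-\pi_S$, and $\min w=0$.

An equilibrium assignment maximizes $\int\gamma\,d\pi$, because any assignment $\pi'$ satisfies
$$\int\gamma\,d\pi'\le\int w\,d\sigma+\int r\,d\tau=\int\gamma\,d\pi .$$

**Notation.** Let $b_n$ be the upper $1/n$ quantile of $\beta\psi$, and let
$$\lambda_n=\sqrt{2\ln n}\,/\beta .$$
Distances between measures are bounded-Lipschitz distances. "With high probability" means with probability tending to one. All limits are uniform over the choice of stable matching.

## 3 Agent Welfare and the Value of Information

**Theorem 1.** *Fix $\varepsilon>0$. With high probability, for every stable matching $\mu$ there is a competitive equilibrium $(\pi,w,r)$ such that:*

*(a) Sorting. The distance between $\pi^\mu$ and $\pi$ is at most $\varepsilon$.*

*(b) Fit.*
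$$\frac1N\sum_{x\text{ matched}}\left|\frac{\varphi_{x\mu(x)}}{\sqrt{2\lambda_n}}-\sqrt{w(s_x)}\right|\le\varepsilon .$$

*(c) Cutoffs. All but $\varepsilon N$ seats belong to items with $|P_y-b_n-r(t_y)|\le\varepsilon$.*

**Proof sketch.** Take an agent with fit $\sqrt{2\lambda_nw}$ and an item with cutoff $b_n+r$. They would both gain from matching with probability about
$$\frac1n\exp\big(-\lambda_n(w+r-\gamma)\big).$$
If $w+r<\gamma$ for two large groups, there are blocking pairs between them. If $w+r>\gamma$, too few pairs reach these payoffs for the groups to be matched to each other. Together these give condition 1 of Definition 1.

The agents' systematic utility drops out. A unit of $\alpha$ changes the exponent by $O(\sqrt{\lambda_n})$, whereas a unit of $\gamma$ changes it by $\lambda_n$.

The level of wages is fixed by a single unmatched agent. She receives at most one offer even when any other agent is removed, and this limits the options of everyone who resembles her. The full proof is in Appendices A and B.

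**Corollary 1 (Value of personalized recommendations).** *In the BKK specification, $\Delta_{q\to u}=O((\ln n)^{1/4})$ with high probability. If all competitive equilibria have the same wages $w$, then in probability*
$$\frac{\Delta_{q\to u}}{(8\ln n)^{1/4}}\ \longrightarrow\ \frac{\rho}{\sqrt\beta}\int\sqrt{w}\,d\sigma .$$
*The same holds for $\Delta_{\emptyset\to\varphi}$.*

Two examples show how to use the formula.

*Ability.* Let $\gamma=a_x$, with ability $a_x$ uniform on $[0,1]$. Then $w=(a-a_0)_+$, where $a_0=1-1/\kappa$ is the marginal ability, and
$$\Delta_{q\to u}\sim\frac{2\rho}{3\sqrt{\beta\kappa}}\,(8\ln n)^{1/4}.$$
With unit capacities and $\beta=0$, the $N$ ablest agents choose in order and BKK's value $\rho\sqrt{2\ln n}$ applies. Any fixed amount of noise halves the exponent.

*Neighborhoods.* Let there be any finite number of neighborhoods, and let local applicants receive a bonus $\Gamma>0$. Suppose neighborhood $i$ has a mass $\sigma_i$ of agents and $\tau_i\ne\sigma_i$ of seats. Then $w_i=\Gamma$ if $\sigma_i<\tau_i$, and $w_i=0$ otherwise. At leading order, personalization benefits only those who live where seats are in surplus.

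Rankings do not appear in Corollary 1, so their effect is of lower order. We compute it in the **vertical model**, which is the BKK specification with the following assumptions.

- The score is $\gamma=a_x$. Abilities are i.i.d. with a density bounded above and away from zero on a compact interval.
- The number of agents is $m=\lfloor\kappa N\rfloor$, with $\kappa>1$.
- Qualities lie in $[0,1]$, and their seat-weighted distribution converges to one with quantile function $Q$.

For $\xi\in[0,1]$, let $a(\xi)$ be the $\xi$-quantile of ability within the top $1/\kappa$ of the population. Define
$$g(\xi)=\sqrt{a(\xi)-a(0)},\qquad \tilde Q(\xi)=\frac1{g(\xi)}\int_0^\xi Q\,dg .$$

**Theorem 2 (Value of public rankings).** *In the vertical model, up to errors that tend to zero in probability,*
$${\sf AW}_\varphi=\rho\sqrt{2\lambda_n}\int_0^1g\,d\xi+(1-\rho)\int_0^1Q\,d\xi,$$
$${\sf AW}_u=\rho\sqrt{2\lambda_n}\int_0^1g\,d\xi+(1-\rho)\int_0^1\tilde Q\,d\xi .$$
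*Hence $\Delta_{\varphi\to u}\to-(1-\rho)\int_0^1(Q-\tilde Q)\,d\xi$. This limit is strictly negative unless the limiting quality distribution is a point mass.*

For uniform abilities and qualities, $Q(\xi)=\xi$ and $\tilde Q(\xi)=\xi/3$. Therefore
$$\Delta_{\varphi\to u}\to-\frac{1-\rho}{3}$$
for every $\beta>0$ and every $\kappa>1$. The average utility from quality is $(1-\rho)/2$, so publishing the ranking costs agents two thirds of it.

**Discussion and implications.** Ability above the margin works like income. An agent can spend it on a wide choice among easily entered items, which yields good fit, or on entering a more selective item. A ranking raises the cutoffs of the better items. The agent at quantile $\xi$ then obtains quality $Q(\xi)$ but gives up fit worth $(1-\rho)(Q(\xi)-\tilde Q(\xi))$.

Total quality is conserved, as BKK observed. The fit spent in competing for it is not returned to any agent.

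**Design and policy implications.** The return to a recommendation service depends on the admissions rule. It is of a larger order under a single common exam than under separate noisy evaluations. In the latter case it accrues to applicants whom schools already compete for. Where such a service exists and all seats will be filled anyway, adding a ranking can leave applicants worse off on average.

**Scope and limitations.** The results are asymptotic with $\beta$ fixed. We give no rates, and convergence on these logarithmic scales is slow. Noise is independent across pairs and across the two sides. Theorem 2 requires bounded qualities and proportional excess demand. We count only the agents' welfare.

## 4 Extensions

The base model assumes Gaussian noise and excess demand. We relax the first assumption in Section 4.1 and the second in Sections 4.2 and 4.3.

### 4.1 Other Tail Distributions

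Let $\varphi$ and $\psi$ have continuous distributions, and define
$$H(z)=-\ln\mathbb P(\rho\varphi>z),\qquad K(z)=-\ln\mathbb P(\beta\psi>z).$$

**Assumption T.** The function $H$ is finite, and $H(z+1)/H(z)\to1$ as $z\to\infty$. The function $K$ is finite, convex and differentiable, and $K'(z+1)/K'(z)\to1$. Moreover $\lambda_n:=K'(b_n)$ satisfies $\lambda_n/\ln\ln n\to\infty$.

The condition on $H$ holds for the Gaussian, exponential and Pareto tails considered by BKK. The condition on $K$ holds for Gaussian noise, where the two definitions of $\lambda_n$ differ by $o(1)$. It also holds for Weibull noise with shape greater than one.

**Theorem 3.** *Under Assumption T, Theorem 1 holds with (b) replaced by*
$$\frac1N\sum_{x\text{ matched}}\left|\frac{H(\rho\varphi_{x\mu(x)})}{\lambda_n}-w(s_x)\right|\le\varepsilon .$$

The competitive equilibrium is thus the same for all these tails. Only the conversion from wages to fit changes.

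| Fit distribution | Order of average fit under a common priority order (BKK) | Typical fit at wage $w>0$ |
|---|---|---|
| Gaussian | $\sqrt{\ln n}$ | $\sqrt{2\lambda_nw}$ |
| Exponential, rate 1 | $\ln n$ | $\lambda_nw$ |
| Pareto, index $\nu$ | $n^{1/\nu}$ | $\exp((1+o(1))\lambda_nw/\nu)$ |

Heavier priority noise leaves even less to personalization.

**Proposition 1.** *Suppose fit is Gaussian and $K$ is Lipschitz, as it is for exponential, logistic, Gumbel and Pareto noise. In the BKK specification, for every $\varepsilon>0$, with high probability $\Delta_{q\to u}\le\rho\sqrt{2\ln\ln n}+\varepsilon$.*

### 4.2 Excess Supply

With unit capacities the two sides are symmetric. When items outnumber agents and $\alpha_{xy}$ is a continuous function of types, Theorem 1 applies with the sides exchanged. Sorting then maximizes the agents' systematic utility.

**Corollary 2.** *Take the BKK specification with unit capacities, $m<n$, $n/m\to\kappa$, and qualities i.i.d. uniform on $[0,1]$. Let $q_0=1-1/\kappa$, and let $b'_m$ be the upper $1/m$ quantile of $\rho\varphi$. For every $\varepsilon>0$, with high probability, in every stable matching under Full Information all but $\varepsilon m$ agents satisfy*
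$$\Big|\rho\varphi_{x\mu(x)}-\big[b'_m-(1-\rho)(q_{\mu(x)}-q_0)\big]\Big|\le\varepsilon .$$

The amount $(1-\rho)(q_y-q_0)$ is the limiting price of a sold item in BKK's posted-price equilibrium under excess supply. Noisy priorities make agents pay the same amount without any transfer.

### 4.3 Balanced Markets

In a balanced market the outcome depends on which stable matching is chosen. Each stable matching still solves an assignment problem.

**Theorem 4.** *Let the noise be Gaussian, capacities be one, $m=n$, and $\alpha_{xy}=\alpha(s_x,t_y)$ with $\alpha$ continuous. Fix $\varepsilon>0$. With high probability, for every stable matching $\mu$ there are $\theta_1,\theta_2\ge0$ with $\theta_1^2+\theta_2^2=1$ such that:*

*(a) All but $\varepsilon n$ matched pairs have $(\varphi_{xy})_+/\sqrt{2\ln n}$ within $\varepsilon$ of $\theta_1$, and $(\psi_{xy})_+/\sqrt{2\ln n}$ within $\varepsilon$ of $\theta_2$.*

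*(b) The measure $\pi^\mu$ is within $\varepsilon$ of an assignment that maximizes*
$$\int\left(\theta_1\frac{\alpha}{\rho}+\theta_2\frac{\gamma}{\beta}\right)d\pi .$$

*One may take $\theta_1=1$ for the agent-optimal matching and $\theta_2=1$ for the item-optimal matching.*

So with bounded qualities, agent-proposing deferred acceptance in a balanced market gives a typical agent BKK's fit $\sqrt{2\ln n}$. By Theorem 1, one additional agent reduces it to $O((\ln n)^{1/4})$. We do not prove that every intermediate pair of weights is attained.

## 5 Conclusion

In a large market with noisy priorities, agents can trade fit for admission, and stable matchings approach competitive equilibria in that trade. This reduces the interaction of many cutoffs to a linear program. It also determines what information is worth: personalization pays each agent according to her wage, and rankings make agents spend fit on a stock of quality that is fixed.

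Three questions remain open here. One is the transition to a common priority order as $\beta\to0$ with $n$. Another is the effect of rankings beyond the vertical model. The third is the case in which an agent's fit and an item's evaluation of her are correlated.

## References

Agarwal, I., and R. Cole (2023). Stable matching: choosing which proposals to make. *ICALP*.

Ashlagi, I., M. Braverman, A. Saberi, C. Thomas, and G. Zhao (2021). Tiered random matching markets: rank is proportional to popularity. *ITCS*.

Ashlagi, I., M. Braverman, and G. Zhao (2023). Welfare distribution in two-sided random matching markets. arXiv:2302.08599.

Ashlagi, I., Y. Kanoria, and J. Leshno (2017). Unbalanced random matching markets: the stark effect of competition. *Journal of Political Economy* 125.

Besbes, O., Y. Kanoria, and A. Kumar (2025). Impact of rankings and personalized recommendations in marketplaces. arXiv preprint.

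Cai, L., and C. Thomas (2022). The short-side advantage in random matching markets. *SOSA*.

Che, Y.-K., and O. Tercieux (2019). Efficiency and stability in large matching markets. *Journal of Political Economy* 127.

Chiang, E., K. Peng, et al. (2026). Personalized recommendations without inducing congestion: mitigating disparities in the NYC high school match. arXiv:2610.08275.

Dagsvik, J. (2000). Aggregation in matching markets. *International Economic Review* 41.

Dubins, L., and D. Freedman (1981). Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly* 88.

Echenique, F., J. Root, and F. Sandomirskiy (2024). Stable matching as transportation. *EC*.

Gonczarowski, Y., O. Heffetz, and C. Thomas (2023). Strategyproofness-exposing mechanism descriptions. *EC*.

Lee, S. (2017). Incentive compatibility of large centralized matching markets. *Review of Economic Studies* 84.

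Lee, S., and L. Yariv (2018). On the efficiency of stable matchings in large markets. Working paper.

Menzel, K. (2015). Large matching markets as two-sided demand systems. *Econometrica* 83.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Peng, K., and N. Garg (2024). Wisdom and foolishness of noisy matching markets. arXiv:2402.16771.

Pęski, M. (2017). Large roommate problem with non-transferable random utility. *Journal of Economic Theory* 168.

Pittel, B. (1989). The average number of stable matchings. *SIAM Journal on Discrete Mathematics* 2.

Pittel, B. (1992). On likely solutions of a stable marriage problem. *Annals of Applied Probability* 2.

Roth, A., and M. Sotomayor (1990). *Two-Sided Matching*. Cambridge University Press.

Shapley, L., and M. Shubik (1971). The assignment game I: the core. *International Journal of Game Theory* 1.

Wang, B. (2026). Random matching markets with correlated preferences. arXiv:2603.24526.

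# Appendix

## A Helper Results

Write $\ell=\ln n$, $\delta=\ell^{-4}$ and $\eta_0=10\ln\ell$. The variables $H_{xy}=H(\rho\varphi_{xy})$ and $K_{xy}=K(\beta\psi_{xy})$ are independent standard exponentials. This appendix uses only continuity of the noise distributions. Lemmas A.1 and A.2 also hold when $m=N$.

We use two classical facts about markets with strict preferences, possibly with unacceptable partners.

- **(F1)** The same agents are matched in every stable matching (Roth and Sotomayor, 1990).
- **(F2)** Item-proposing deferred acceptance (DA) produces the item-optimal stable matching. The set of offers made does not depend on the order of offers and rejections (Dubins and Freedman, 1981; Roth and Sotomayor, 1990).

**Lemma A.1.** *With high probability both of the following hold.*

*(a) Let $A\subseteq\mathcal X$ and $B\subseteq\mathcal Y$ satisfy $|A|\ge\delta m$ and $|B|\ge\delta n$. Let $h,k\ge0$ satisfy $h+k\le\ell-\eta_0$. Then some pair in $A\times B$ has $H_{xy}>h$ and $K_{xy}>k$.*

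*(b) At most $\delta m$ pairs have $H_{xy}+K_{xy}>\ell+\eta_0$.*

*Proof.* (a) Replace $h$ by $h'=\lceil h\rceil$ and $k$ by $k'=\ell-\eta_0+1-h'\ge k$. For fixed $A$, $B$ and $h'$, the probability that no pair exceeds both thresholds is at most
$$\exp\big(-\delta^2mn\,e^{-\ell+\eta_0-1}\big)=\exp(-m\ell^2/e).$$
Since $n\le m$, there are at most $4^m(\ell+1)$ choices of $(A,B,h')$. A union bound finishes the proof.

(b) The expected number of such pairs is $m(1+\ell+\eta_0)\ell^{-10}$. Apply Markov's inequality. ∎

For $X'\subseteq\mathcal X$ with $|X'|\ge N$, let $P^{X'}$ be the vector of cutoffs produced by item-proposing DA on $X'$. An agent $x\in X'$ receives an offer from $y$ exactly when $v_{xy}\ge P_y^{X'}$. Define
$$\Lambda(s,P)=\sum_y\exp\big(-K(P_y-\gamma(s,t_y))\big).$$
This is the expected number of cutoffs cleared by a fresh agent of type $s$.

**Lemma A.2.** *With probability at least $1-2/m$ the following holds for every $X'$ with $|X'|\ge\max(N,m-1)$. Each $x_0\in X'$ who receives at most one offer satisfies $\Lambda(s_{x_0},P^{X'})\le4\ln m+1$.*

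*Proof.* Fix $X'$, $x_0$ and an item $y_0$. Let $\tilde P$ be the cutoffs when all items other than $y_0$ skip $x_0$, with cutoff $-\infty$ for an unfilled item. The vector $\tilde P$ is independent of $(\psi_{x_0y})_{y\ne y_0}$.

Suppose $x_0$ receives no offer from any item other than $y_0$. Then the two runs coincide, so $P^{X'}=\tilde P$ and $v_{x_0y}<\tilde P_y$ for all $y\ne y_0$. Given $\tilde P$, the latter event has probability at most $\exp(1-\Lambda(s_{x_0},\tilde P))$. This is below $m^{-4}$ when $\Lambda(s_{x_0},\tilde P)>4\ln m+1$.

There are at most $(m+1)mn\le2m^3$ triples $(X',x_0,y_0)$. ∎

Let $\omega(s,s')=\max_t|\gamma(s,t)-\gamma(s',t)|$.

**Lemma A.3.** *Let $m>N$, and let $x_0$ be an agent who is unmatched in the stable matchings. Suppose $J\geq 0$ satisfies $K(z+d)-K(z)\le Jd$ for all $z\le b_n$ and $0\le d\le\max\omega$. There are random variables $\zeta_x\ge0$ with $\mathbb E\zeta_x\le1$ such that, on the event of Lemma A.2, every stable matching $\mu$ and every matched agent $x$ satisfy*
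$$H_{x\mu(x)}\le J\,\omega(s_x,s_{x_0})+\ln(4\ln m+3)+\zeta_x .$$

*Proof.* Write $P^{-x}=P^{\mathcal X\setminus\{x\}}$ and $M_x=\{y:v_{xy}>P_y^{-x}\}$.

*Step 1: $\mu(x)\in M_x$.* Consider the market in which $x$ finds only $y=\mu(x)$ acceptable. The matching $\mu$ is stable there. If $y\notin M_x$, then the DA outcome on $\mathcal X\setminus\{x\}$ is also stable there and leaves $x$ unmatched. This contradicts (F1).

*Step 2: $x_0$ receives at most one offer in DA on $\mathcal X\setminus\{x\}$.* Run DA on the full market, where $x_0$ receives no offer. Then let $x$ reject the offer she holds and all later offers. By (F2), this produces the offers of DA on $\mathcal X\setminus\{x\}$. After $x$'s rejection only one seat is vacant at a time. The process therefore stops as soon as an offer reaches an agent other than $x$ who holds none, and the claim follows.

Lemma A.2 now gives $\Lambda(s_{x_0},P^{-x})\le4\ln m+1$.

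*Step 3: comparing $x$ with $x_0$.* Put $\Lambda_x=\Lambda(s_x,P^{-x})$ and $\omega=\omega(s_x,s_{x_0})$. A term of $\Lambda_x$ with $P_y^{-x}-\gamma(s_x,t_y)\ge b_n$ is at most $1/n$. Any other term is at most $e^{J\omega}$ times the corresponding term of $\Lambda(s_{x_0},P^{-x})$. Hence
$$1+\Lambda_x\le e^{J\omega}(4\ln m+3).$$

*Step 4: the best fit in $M_x$.* Define
$$\zeta_x=\Big(\max_{y\in M_x}H_{xy}-\ln(1+\Lambda_x)\Big)_+,$$
with $\zeta_x=0$ if $M_x$ is empty. The vector $P^{-x}$ is independent of all noise terms involving $x$. A union bound over $y$ therefore gives $\mathbb P(\zeta_x>z\mid P^{-x})\le e^{-z}$ for $z\ge0$, so $\mathbb E\zeta_x\le1$. Steps 1 and 3 give the stated inequality. ∎

## B Proofs of Theorems 1 and 3 and Their Consequences

### B.1 Proof of Theorem 3

Write $\lambda=K'(b_n)$. Assumption T gives $\eta_0=o(\lambda)$ and
$$K(b_n+z)=\ell+\lambda(z+o(1))\quad\text{uniformly for bounded }z.\tag{B.1}$$
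For large $n$, Lemma A.3 applies with $J=2\lambda$.

Work on the event that Lemmas A.1–A.3 hold and $\sum_x\zeta_x\le m\ln\ell$. Its probability tends to one. Take any sequence of realizations in these events and any stable matchings for them. It suffices to find a subsequence and one competitive equilibrium for which the errors in (a), (b) and (c) tend to zero.

**Step 1: passing to the limit.** Put $r_y=P_y-b_n$. Put $w_x=H_{x\mu(x)}/\lambda$ for a matched agent and $w_x=0$ for an unmatched one. Form two measures:

- one with mass $1/N$ at $(s_x,w_x,t_{\mu(x)},r_{\mu(x)})$ for each matched agent;
- one with mass $1/N$ at $(s_x,0)$ for each unmatched agent.

We let $w$ range over $[0,\infty]$ and $r$ over $[-\infty,\infty]$, so both measures live on compact spaces. Along a subsequence they converge weakly to measures $\Pi$ and $Z$, and $s_{x_0}$ converges to some $s_0$.

Let $\mathcal A$ be the union of $\operatorname{supp}Z$ and the projection of $\operatorname{supp}\Pi$ to the coordinates $(s,w)$. Let $\mathcal I$ be the projection of $\operatorname{supp}\Pi$ to $(t,r)$. Lemma A.3 gives
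$$\frac1N\sum_x\big(w_x-2\omega(s_x,s_{x_0})\big)_+\to0.\tag{B.2}$$
Hence $w\le2\omega(s,s_0)<\infty$ on $\mathcal A$.

**Step 2: $w+r\ge\gamma(s,t)$ for all $(s,w)\in\mathcal A$ and $(t,r)\in\mathcal I$.** Suppose not. Choose real numbers $w'>w$, $r'>r$ and $\epsilon>0$ with $w'+r'<\gamma(s,t)-3\epsilon$.

By weak convergence, for large $n$ there are a set $A$ of agents and a set $B$ of items, holding fractions of the agents and of the seats that are bounded away from zero, such that
$$w_x<w',\qquad r_y<r',\qquad\gamma(s_x,t_y)>\gamma(s,t)-\epsilon\qquad(x\in A,\ y\in B).$$
At most $C_0N/M$ seats belong to items with $\bar\alpha_y>M$. For a large constant $M$ we may therefore also assume $\bar\alpha_y\le M$ on $B$, and $\bar\alpha_{\mu(x)}\le M$ for matched $x\in A$. Since $c_y\le C_0N/n$, we have $|B|\ge\delta n$ and $|A|\ge\delta m$ for large $n$.

Set
$$h=\lambda(w'+\epsilon),\qquad k=K\big(b_n+r'-\gamma(s,t)+\epsilon\big).$$
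By (B.1), $h+k\le\ell-\epsilon\lambda+o(\lambda)\le\ell-\eta_0$. Lemma A.1(a) gives a pair $(x,y)\in A\times B$ with $H_{xy}>h$ and $K_{xy}>k$.

The second inequality gives $v_{xy}>b_n+r'>P_y$. If $x$ is unmatched, the pair blocks. If she is matched, then $H(\rho\varphi_{x\mu(x)})<\lambda w'$, and the assumption on $H$ gives $H(\rho\varphi_{x\mu(x)}+2M)\le h$ for large $n$. So $\rho\varphi_{xy}>\rho\varphi_{x\mu(x)}+2M$, and hence $u_{xy}>U_x$. Again the pair blocks, a contradiction.

In particular, $r>-\infty$ on $\mathcal I$.

**Step 3: $w+r\le\gamma(s,t)$ on $\operatorname{supp}\Pi$.** Suppose not. Choose real numbers $w'<w$, $r'<r$ and $\epsilon>0$ with $w'+r'>\gamma(s,t)+2\epsilon$. A fraction of the matched pairs bounded away from zero has $w_x>w'$, $r_y>r'$ and $\gamma(s_x,t_y)<\gamma(s,t)+\epsilon$. Since $v_{xy}\ge P_y$ for matched pairs, each of them satisfies
$$H_{xy}+K_{xy}\ge\lambda w'+K\big(b_n+r'-\gamma(s,t)-\epsilon\big)\ge\ell+\epsilon\lambda-o(\lambda).$$
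This contradicts Lemma A.1(b).

**Step 4: the equilibrium.** Steps 2 and 3 give $w+r=\gamma(s,t)$ on $\operatorname{supp}\Pi$, so $\mathcal I$ is a compact subset of $T\times\mathbb R$. Define the continuous functions
$$w^*(s)=\max\Big\{0,\ \max_{(t,r)\in\mathcal I}\big(\gamma(s,t)-r\big)\Big\},\qquad r^*(t)=\max_{s\in S}\big(\gamma(s,t)-w^*(s)\big).$$

On $\mathcal A$ we have $w\ge w^*(s)$, by Step 2 and $w\ge0$. The reverse inequality holds on $\operatorname{supp}\Pi$, where $w=\gamma(s,t)-r$, and on $\operatorname{supp}Z$, where $w=0$. So $w=w^*(s)$ on $\mathcal A$.

On $\mathcal I$ we have $r\ge r^*(t)$ by the definition of $w^*$. Equality holds because $r=\gamma(s,t)-w^*(s)$ for some $s$.

The projection of $\mathcal A$ to $S$ is $\operatorname{supp}\sigma=S$, so Step 1 gives $w^*(s_0)=0$. Let $\pi$ be the $(s,t)$-marginal of $\Pi$. Its $T$-marginal is $\tau$, because all seats are filled, and $\sigma-\pi_S$ is the $S$-marginal of $Z$. Thus $(\pi,w^*,r^*)$ is a competitive equilibrium.

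Finally, $\pi^\mu\to\pi$, which is (a). The functions $\min(1,|w-w^*(s)|)$ and $\min(1,|r-r^*(t)|)$ are continuous and vanish on $\operatorname{supp}\Pi$, so their empirical averages tend to zero. The second gives (c). The first, combined with (B.2), gives (b). ∎

### B.2 Proof of Theorem 1

For Gaussian noise, standard tail estimates give
$$\tfrac12z_+^2\le H(\rho z)\le\tfrac12z_+^2+O(\ln(2+z_+)),\tag{B.3}$$
$$\ell+\lambda z\le K(b_n+z)\le\ell+\lambda z+\frac{z^2}{2\beta^2},\tag{B.4}$$
where $\lambda=K'(b_n)=\sqrt{2\ell}/\beta+o(1)$. So Assumption T holds, and Theorem 3 gives (a) and (c).

By (B.3), $(\varphi_{x\mu(x)})_+=\sqrt{2\lambda w_x}+O(1)$. The inequality $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ and Jensen's inequality then give (b) for the positive part of the fit.

For the negative part, put $w_x^-=H(-\rho\varphi_{x\mu(x)})/\lambda$ and add it as a coordinate in Step 1. The proofs of Lemmas A.1(b) and A.3 apply with $H(-\rho\varphi_{xy})$ in place of $H_{xy}$. Step 3 then gives $w^-\le\gamma-r=w$ on the limiting support. Since $\min(w_x,w_x^-)\le(\ln2)/\lambda$, it follows that $w^-=0$ there. The analogue of (B.2) shows that the average of $w_x^-$ tends to zero. By (B.3), the negative part of the fit is at most $\sqrt{2\lambda w_x^-}$, which completes (b). ∎

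### B.3 Corollaries, examples and Proposition 1

**Corollary 1.** All seats are filled, so $\Delta_{q\to u}$ equals $\rho$ times the average fit under Full Information, up to a term that tends to zero in probability. Apply Theorem 1(b), noting that $\sqrt{2\lambda_n}=(8\ln n)^{1/4}/\sqrt\beta$ and $\int\sqrt w\,d\pi_S=\int\sqrt w\,d\sigma$.

In any equilibrium, $\min w=0$ gives $r\ge\min\gamma$. So $w\le\max\gamma-\min\gamma$ almost everywhere for $\pi_S$, which gives the $O(\cdot)$ bound. For regime $\varphi$, apply Theorem 1 with $\alpha=0$. ∎

**The ability example.** For $\tau$-almost every $t$, the profit $r(t)$ equals the constant $a_0:=\max_a(a-w(a))$. Matched agents have $w=a-a_0\ge0$. Unmatched agents have $w=0\ge a-a_0$. Hence $w=(a-a_0)_+$. Market clearing identifies $a_0=1-1/\kappa$ when $\kappa>1$, and $\min w=0$ does so when $\kappa=1$.

**The neighborhood example.** Since $\min w=0$, all profits are nonnegative. If $\sigma_i>\tau_i$, some residents of $i$ are unmatched or matched elsewhere, so $w_i=0$. If $\sigma_i<\tau_i$, some seats in $i$ go to outsiders, so $r_i=0$ and $w_i\ge\Gamma$. These residents are then matched, which forces $w_i\le\Gamma$.

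**Proposition 1.** Apply Lemma A.3 with $J$ the Lipschitz constant of $K$. The average of $H_{x\mu(x)}$ over matched agents is at most $\ln\ln n$ plus a term that is bounded in probability. Conclude by (B.3) and Jensen's inequality. ∎

**Corollary 2.** Exchange the sides and take $q_y$ as the type on the long side. By the ability example, the short side's equilibrium payoff is the constant $(1-\rho)q_0$. With unit capacities, an agent's cutoff is her utility. Theorem 1(c) therefore places $U_x$ within $\varepsilon$ of $b'_m+(1-\rho)q_0$ for all but $\varepsilon m$ agents. ∎

## C Proof of Theorem 2

Divide utilities by $\rho$, and write $q_y$ and $Q$ for the rescaled qualities and their quantile function. Then $u_{xy}=q_y+\varphi_{xy}$ with $q_y\in[0,D]$, where $D=(1-\rho)/\rho$. We show that under Full Information the average fit is
$$\sqrt{2\lambda}\int_0^1g\,d\xi-\int_0^1(Q-\tilde Q)\,d\xi+o(1).\tag{C.1}$$
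Regime $\varphi$ is the special case $q\equiv0$. Adding average quality and multiplying by $\rho$ gives both formulas. The claim about the sign follows because $\tilde Q(\xi)$ is an average of $Q$ over $[0,\xi]$ with a weight of full support.

Work on the high-probability event on which the following hold:

- Lemma A.1 holds, with part (b) for both $\varphi$ and $-\varphi$.
- All $|\varphi_{xy}|$ are $O(\sqrt\ell)$.
- The empirical distribution function of ability is uniformly within $n^{-1/3}$ of the true one.

As before, fix a sequence of such realizations and stable matchings. Put $a_0=a(0)$ and define incomes, prices and fits by
$$I_x=\lambda(a_x-a_0),\qquad p_y=\lambda(P_y-b_n-a_0),\qquad f_x=\varphi_{x\mu(x)} .$$
"Almost all" will mean all but $O(\ell^{-3}m)$ agents. Let $\eta$ be a sufficiently large constant multiple of $\ln\ell$, with $\eta\ge\eta_0+1$.

**Two inequalities.** By Lemma A.1(b), (B.3) and (B.4), all but $2\delta m$ matched agents satisfy
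$$\tfrac12f_x^2+p_{\mu(x)}\le I_x+\eta_0 .\tag{C.2}$$

For the second inequality, suppose $|A|\ge\delta m$ and $|B|\ge\delta n$. Suppose $U_x\le U$ and $I_x\ge I$ on $A$, while $q_y\ge q$ and $p_y\le p$ on $B$. Here $q=O(1)$, $I,p=O(\lambda)$ and $-\infty\le U\le O(\sqrt\lambda)$. Then
$$\tfrac12(U-q)_+^2+p\ge I-\eta .\tag{C.3}$$
Indeed, take $h=H(U-q)$ and $k=K(b_n+(p-I)/\lambda)$. A pair in $A\times B$ exceeding both thresholds would block, so Lemma A.1(a) gives $h+k>\ell-\eta_0$. The upper bounds in (B.3) and (B.4) give (C.3).

**Step 1: few items are cheap.** The $N+\lceil\delta m\rceil$ ablest agents have $I_x\ge-1$, because $\lambda(\delta+n^{-1/3})\to0$. At least $\delta m$ of them are unmatched. By (C.3) with $U=-\infty$, fewer than $\delta n$ items have $p_y\le-2\eta$. Together with (C.2), this shows that almost all matched agents satisfy
$$p_{\mu(x)}>-2\eta,\qquad f_x^2\le2(I_x+3\eta).\tag{C.4}$$

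**Step 2: some items have price near zero.** Since $N$ agents are matched, at least $(C_0+2)\delta m$ of them rank below position $N-(C_0+2)\delta m$. These agents have $I_x\le1$, and at least $C_0\delta m$ of them satisfy (C.2). They occupy a set $B$ of at least $\delta n$ items, each with $p_y\le\eta$.

For an integer $I\ge3\eta$, let $A$ be the set of agents with $I\le I_x<I+1$ and $U_x\le\sqrt{2(I-3\eta)}$. If $|A|\ge\delta m$, then (C.3) with $q=0$ and $p=\eta$ gives $I-2\eta\ge I-\eta$, which is false. There are $O(\lambda)$ relevant values of $I$. So almost all agents with $I_x\ge4\eta$ are matched and satisfy
$$f_x\ge\sqrt{2(I_x-4\eta)}-D .\tag{C.5}$$

**Step 3: reduction to bounded variables.** Let $G$ be the set of matched agents with $I_x\ge\eta^3$ who satisfy (C.2), (C.4) and (C.5). For $x\in G$ put $d_x=\sqrt{2I_x}-f_x$. Since $\eta/\sqrt{I_x}\le\eta^{-1/2}$, we have $-o(1)\le d_x\le D+o(1)$ uniformly on $G$.

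The agents outside $G$ fall into three classes.

- Exceptions to Steps 1 and 2 contribute $O(\ell^{-3}\sqrt\ell)$ to the averages of $|f_x|$ and $\sqrt{2(I_x)_+}$.
- Other agents with $I_x<-3\eta$ are unmatched, by (C.4).
- Other agents with $-3\eta\le I_x<\eta^3$ form a fraction $O(\eta^3/\lambda)$. For them both quantities are $O(\eta^{3/2})$.

Hence $|G|/N\to1$, and the average fit equals
$$\frac1N\sum_x\sqrt{2(I_x)_+}-\frac1N\sum_{x\in G}d_x+o(1)=\sqrt{2\lambda}\int_0^1g\,d\xi-\frac1N\sum_{x\in G}d_x+o(1).\tag{C.6}$$

Put $g_x=\sqrt{a_x-a_0}$ and $z_y=p_y/\sqrt{2\lambda}$. Substituting $f_x=\sqrt{2\lambda}\,g_x-d_x$ into (C.2), and using (C.4), gives
$$-o(1)\le z_{\mu(x)}\le g_xd_x+o(1)\qquad(x\in G).$$
So the points $(g_x,d_x,q_{\mu(x)},z_{\mu(x)})$ with $x\in G$ are bounded. Along a subsequence their empirical distribution converges to a probability measure $\nu$, and $z\le gd$ on its support. For $\xi$ uniform on $[0,1]$, the $g$-marginal of $\nu$ is the law of $g(\xi)$ and the $q$-marginal is the law of $Q(\xi)$.

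**Step 4: each agent buys her best item.** Take two points $(g,d,q,z)$ and $(g',d',q',z')$ in $\operatorname{supp}\nu$, and let $\epsilon>0$.

A fraction of agents bounded away from zero lies within $\epsilon$ of the first point. By the pigeonhole principle, at least $\delta m$ of them have incomes in one interval $[I,I+1)$. For large $n$ they satisfy $U_x\le\sqrt{2I}-d+q+3\epsilon$, and $\sqrt{I/\lambda}=g+O(\epsilon)$.

Likewise, at least $\delta n$ items have $q_y\ge q'-\epsilon$ and $z_y\le z'+\epsilon$. Inequality (C.3) gives
$$\tfrac12\big(\sqrt{2I}-d+q-q'+4\epsilon\big)^2+\sqrt{2\lambda}\,(z'+\epsilon)\ge I-\eta .$$
Expand the square, divide by $\sqrt{2\lambda}$, and let $n\to\infty$ and then $\epsilon\to0$. This yields
$$z'\ge g\,(d-q+q').$$
Taking the two points equal shows that $z=gd$. Therefore
$$g(q-d)=gq-z\ge gq'-z' .\tag{C.7}$$

**Step 5: the envelope formula.** Let $V(g)=\max(gq'-z')$, where the maximum is over $\operatorname{supp}\nu$. The function $V$ is convex. By (C.7), at each point of the support $V(g)=g(q-d)$ and $q$ is a subgradient of $V$ at $g$.

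The $g$-marginal of $\nu$ is equivalent to Lebesgue measure on $[0,g(1)]$. So $q=V'(g)$ almost surely, which is a nondecreasing function of $g$. The marginals then force $V'(g(\xi))=Q(\xi)$ for almost every $\xi$. Since $q-d$ is bounded, $V(0)=0$. Hence, for almost every $\xi$,
$$q-d=\frac{V(g(\xi))}{g(\xi)}=\frac1{g(\xi)}\int_0^\xi Q\,dg=\tilde Q(\xi).$$
The mean of $d$ under $\nu$ is therefore $\int_0^1(Q-\tilde Q)\,d\xi$. This does not depend on the subsequence, so (C.6) gives (C.1). ∎

## D Proof of Theorem 4

Divide utilities by $\rho$ and scores by $\beta$, so that both noises are standard normal. Put $L=\sqrt{2\ell}$. With high probability Lemmas A.1 and A.2 hold and all utilities and scores lie in $[-2L,2L]$. Fix a sequence of such realizations and stable matchings.

By (B.3), uniformly over all pairs,
$$\begin{aligned}H(U_x-\alpha_{xy})&=\tfrac12(U_x)_+^2-(U_x)_+\,\alpha_{xy}+O(\ln\ell),\\ K(P_y-\gamma_{xy})&=\tfrac12(P_y)_+^2-(P_y)_+\,\gamma_{xy}+O(\ln\ell),\end{aligned}\tag{D.1}$$
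where $\gamma_{xy}=\gamma(s_x,t_y)$. Let $\bar h$ be a median of the numbers $\frac12(U_x)_+^2$, and define
$$w_x=\frac{\frac12(U_x)_+^2-\bar h}{L},\qquad r_y=\frac{\frac12(P_y)_+^2-\ell+\bar h}{L}.$$

**Step 1: boundedness.** The cross terms in (D.1) are $O(L)$. So Lemma A.1 and stability give a constant $C$ with two properties.

1. If $\delta n$ agents have $w_x\le w$ and $\delta n$ items have $r_y\le r$, then $w+r>-C$.
2. All but $\delta n$ agents have $w_x+r_{\mu(x)}\le C$.

Half of the agents have $w_x\le0$. By property 1, all but $\delta n$ items have $r_y>-C$. By property 2, all but $2\delta n$ agents then have $w_x\le2C$.

Half of the agents have $w_x\ge0$, so by property 2 at least $\delta n$ items have $r_y\le C$. By property 1, all but $\delta n$ agents have $w_x>-2C$. By property 2, all but $2\delta n$ items then have $r_y\le3C$.

**Step 2: the weights.** Discard the $O(\delta n)$ exceptional agents and items. For the others,
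$$(U_x)_+^2/L^2=\bar h/\ell+o(1),\qquad (P_y)_+^2/L^2=1-\bar h/\ell+o(1).$$
Along a subsequence, $(U_x)_+/L\to\theta_1$ and $(P_y)_+/L\to\theta_2$ uniformly, with $\theta_1^2+\theta_2^2=1$. Since $\alpha$ and $\gamma$ are bounded, this proves (a).

**Step 3: optimality.** Equation (D.1) now reads
$$\begin{aligned}H(U_x-\alpha_{xy})&=\bar h+L\big(w_x-\theta_1\alpha_{xy}+o(1)\big),\\ K(P_y-\gamma_{xy})&=\ell-\bar h+L\big(r_y-\theta_2\gamma_{xy}+o(1)\big).\end{aligned}$$
Put $\Sigma=\theta_1\alpha+\theta_2\gamma$, and pass to a weak limit $\Pi$ with projections $\mathcal A$ and $\mathcal I$ as in Appendix B.1.

Suppose $w+r<\Sigma(s,t)$ for some $(s,w)\in\mathcal A$ and $(t,r)\in\mathcal I$. Let $h$ and $k$ be the maxima of the two displayed expressions over the agents and items near these points. Then $h+k\le\ell-\eta_0$, and Lemma A.1(a) gives a blocking pair.

Suppose instead that $w+r>\Sigma(s,t)$ at a point of $\operatorname{supp}\Pi$. Then a positive fraction of matched pairs has $H_{xy}+K_{xy}>\ell+\eta_0$, contrary to Lemma A.1(b).

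Repeat Step 4 of Appendix B.1 with $\Sigma$ in place of $\gamma$, omitting the maximum with zero. This gives continuous $w^*$ and $r^*$ with $w^*(s)+r^*(t)\ge\Sigma(s,t)$ everywhere and equality $\pi$-almost everywhere. Every assignment has marginals $\sigma$ and $\tau$, so $\pi$ maximizes $\int\Sigma\,d\pi$. This proves (b).

**Step 4: the extreme matchings.** Run item-proposing DA one offer at a time. The last agent $x_0$ to receive an offer receives exactly one. By Lemma A.2,
$$\sum_y\exp\big(-K(P_y-\gamma_{x_0y})\big)\le4\ell+1 .$$
Hence all but $O(n/\ell)$ items have $K(P_y-\gamma_{x_0y})\ge\ell-2\ln\ell$, and so $\theta_2=1$ for the item-optimal matching. Exchanging the sides gives $\theta_1=1$ for the agent-optimal matching. ∎
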